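# MARINA with Private Coins: Optimal Rates for Non-Convex Distributed Learning with Compression

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In distributed training, sending information from the workers to the server often costs more than computing it. We study this cost for the smooth non-convex problem

$$\min_{x\in\mathbb R^d}\Big\{f(x)=\frac1n\sum_{i=1}^nf_i(x)\Big\},\tag{1}$$

where worker $i$ has access only to the $L_i$-smooth function $f_i$. The goal is an $\varepsilon$-stationary point, i.e., a random $\hat x$ with $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon^2$. Let $\Delta$ bound the initial gap, and define the power means

$$\bar L_p=\Big(\frac1n\sum_{i=1}^nL_i^p\Big)^{1/p},\qquad \bar L_{2/3}\le\bar L_1\le\bar L_2.$$

The main theorem of Chapter 5 of Gorbunov's thesis [1] (see also [2]) concerns the method `MARINA`. With independent unbiased compressors of variance $\omega$, it needs $O\big((1+\omega/\sqrt n)\bar L_2\Delta/\varepsilon^2\big)$ rounds. For the best choice of sparsifier, the workers send $O(d\sqrt n\,\bar L_2\Delta/\varepsilon^2)$ coordinates in total after initialization. Importance sampling later replaced $\bar L_2$ by $\bar L_1$ [4, 5], which is the best bound we know under these assumptions. We improve it further and determine the optimal constant.

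### 1.1 Contributions

- **A faster method.** In `PC-MARINA`, every worker decides by a private coin when to refresh its gradient estimate. The method needs $O(n+\sqrt n\,\bar L_{2/3}\Delta/\varepsilon^2)$ messages and gradient evaluations, and as few rounds as Gradient Descent (Corollary 2.2). It can be run with $O(d)$ bits per message on average (Theorem 2.3).

- **Optimality of the 2/3-power mean.** For every $L_1,\dots,L_n$, any randomized first-order method needs $\Omega(n+\sqrt n\,\bar L_{2/3}\Delta/\varepsilon^2)$ gradient evaluations (Theorem 3.1). A matching bound was previously known for equal $L_i$ [7].

- **A lower bound for arbitrary protocols.** We allow any encoding, a free downlink, and exponentially many local steps (Theorem 3.3). For equal constants $L_i=L$, the workers must send $\Omega(d\sqrt nL\Delta/\varepsilon^2)$ bits, which is tight. Unless one worker dominates, the per-worker cost of `MARINA` and its factor $\omega/\sqrt n$ are also optimal.

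One gap remains. For general $L_i$, our bounds on the *total number of bits* can differ by a factor $\log^{3/2}n$, even when no worker dominates.

**Table 1.** Total number of coordinates sent, divided by $d\Delta/\varepsilon^2$. Constants and initialization are omitted.

| Method | Citation | Cost | Example $L_i=i^{-2}$ |
|---|---|---|---|
| `MARINA`, `DASHA` | [1, 2, 3] | $\sqrt n\,\bar L_2$ | $1$ |
| `PAGE` or `MARINA` with importance sampling | [4, 5] | $\sqrt n\,\bar L_1$ | $n^{-1/2}$ |
| `PC-MARINA` | Cor. 2.2 | $\sqrt n\,\bar L_{2/3}$ | $n^{-1}$ |

### 1.2 Related Work

**Upper bounds.** `MARINA` builds on `PAGE` [6], and so does our analysis in Section 2. `DASHA` [3] removed the synchronized refreshes, but its bound contains $\bar L_2$. The methods of [4, 5] sample workers non-uniformly and refresh all of them together. Better rates hold when the functions are similar [13], which we do not assume. For strongly convex finite sums, an analogous rate with $\bar L_{1/2}$ appears in [14].

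**Oracle lower bounds.** We borrow hidden chains, flat gates and bounded radial maps from Carmon et al. [8]. Peng, Tang and Jia [7] proved the bound $\Omega(n+\sqrt nL\Delta/\varepsilon^2)$ for $L$-smooth components by spreading each hidden direction over all components. We also use this idea. Their bound counts oracle calls, so it does not restrict communication when local steps are free.

**Communication lower bounds.** The non-convex bound in [9] uses dependent compressors. The factor $\omega/\sqrt n$ is shown to be necessary in [10] for convex problems and linear-spanning methods. Zero-respecting methods with a compressed downlink are treated in [11], and bit lower bounds for quadratics are given in [12].

### 1.3 Preliminaries

We start from $x^0=0$ and order the workers so that $L_1\ge\dots\ge L_n>0$.

**Assumption 1.1 (Initial gap).** $f(0)-\inf f\le\Delta$.

**Assumption 1.2 (Smoothness).** $\|\nabla f_i(x)-\nabla f_i(y)\|\le L_i\|x-y\|$ for all $x,y$ and $i$.

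We write $\mathcal F$ for the class of problems satisfying both assumptions, and $L_f\in(0,\bar L_1]$ for any smoothness constant of $f$. An *oracle call* returns $f_i(x)$ and $\nabla f_i(x)$ for one pair $(i,x)$. The letters $c,C$ denote positive absolute constants.

A *quantization* with parameter $\omega$ is a random map with $\mathbb E\mathcal Q(x)=x$ and $\mathbb E\|\mathcal Q(x)-x\|^2\le\omega\|x\|^2$. The *Bernoulli quantization* $\mathcal B_q$ returns $x/q$ with probability $q$ and $0$ otherwise. It has $\omega=1/q-1$. When it returns $0$, the worker neither computes nor sends anything.

## 2 `PC-MARINA`: Refreshing at Individual Rates

In `MARINA`, one common coin makes all workers send their full gradients. This is wasteful for workers whose gradients change slowly. Algorithm 1 gives each worker its own coin and its own estimate. All coins and quantizations are independent.

> **Algorithm 1: `PC-MARINA`**
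>
> **Input:** stepsize $\gamma$, probabilities $p_i\in(0,1]$, quantizations $\mathcal Q_i$ with parameters $\omega_i$, number of rounds $K$.
>
> Worker $i$ sends $g_i^0=\nabla f_i(x^0)$. For $k=0,\dots,K-1$:
> 1. The server sets $g^k=\frac1n\sum_ig_i^k$ and $x^{k+1}=x^k-\gamma g^k$.
> 2. Worker $i$ sets
> $$g_i^{k+1}=\begin{cases}\nabla f_i(x^{k+1})&\text{with probability }p_i,\\ g_i^k+\mathcal Q_i\big(\nabla f_i(x^{k+1})-\nabla f_i(x^k)\big)&\text{otherwise,}\end{cases}$$
> and sends $g_i^{k+1}-g_i^k$.
>
> **Return** $\hat x$ chosen uniformly from $x^0,\dots,x^{K-1}$.

### 2.1 Convergence Results

**Theorem 2.1.** *Let Assumptions 1.1 and 1.2 hold, and let*

$$\gamma\le\frac1{L_f+\hat L},\qquad \hat L^2=\frac1{n^2}\sum_{i=1}^n\frac{(1-p_i)\omega_i}{p_i}L_i^2.$$

*Then `PC-MARINA` satisfies $\mathbb E\|\nabla f(\hat x)\|^2\le2\Delta/(\gamma K)$.*

The proofs for this section are in Appendix B. For $p_i=p$ and $\omega_i=\omega$, the theorem recovers the rate of `MARINA`. The gain comes from choosing the parameters individually.

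**Corollary 2.2.** *Let $\mathcal Q_i=\mathcal B_{q_i}$ and $\gamma=1/(2L_f)$, with*

$$p_i=q_i=\min\Big\{1,\ \frac{\sqrt n\,\bar L_{2/3}}{L_f}\cdot\frac{L_i^{2/3}}{\sum_jL_j^{2/3}}\Big\}.$$

*Then $K=\lceil4L_f\Delta/\varepsilon^2\rceil$ rounds give an $\varepsilon$-stationary point. The expected total numbers of messages and of oracle calls are both at most*

$$4n+12\sqrt n\,\bar L_{2/3}\,\Delta/\varepsilon^2.$$

### 2.2 Counting Bits

To compare with information-theoretic bounds, we need finite messages. Take $\mathcal Q_i=\mathcal B_{q_i}$ and $p_i=q_i$ for arbitrary $q_i\in(0,1]$. Set

$$W=\frac1n\Big(\sum_i\frac{L_i^2}{q_i^2}\Big)^{1/2},\qquad\sigma_i=\frac{\varepsilon L_i}{4q_iW}.$$

As in `QSGD` [16], worker $i$ applies unbiased random rounding to every vector it sends, here to the grid $(\sigma_i/\sqrt d)\,\mathbb Z^d$. The rounded vectors define $g_i^0$ and the increments of $g_i^k$. The server knows the coins through shared randomness.

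**Theorem 2.3.** *Let Assumptions 1.1 and 1.2 hold, $\gamma=1/(2L_f+2W)$ and $K=\lceil4\Delta/(\gamma\varepsilon^2)\rceil$. The rounded method returns an $\varepsilon$-stationary point. Worker $i$ sends $O\big(d\log(2+\|\nabla f_i(0)\|/\sigma_i)\big)$ bits at initialization and $O(dq_iK)$ bits in expectation afterwards. In particular, after initialization:*

1. *for $q_i=L_i^{2/3}/\sum_jL_j^{2/3}$, the workers send $O\big(d+d\sqrt n\,\bar L_{2/3}\Delta/\varepsilon^2\big)$ bits in total;*
2. *for $q_i=\bar L_2/(\sqrt n\,\bar L_1)$, each worker sends $O\big(d+d\bar L_2\Delta/(\sqrt n\,\varepsilon^2)\big)$ bits.*

## 3 Lower Bounds

We say that a method *solves* $\mathcal F$ if it returns an $\varepsilon$-stationary point for every problem in $\mathcal F$. We impose no span or zero-respecting condition. The proofs are in Appendix C.

### 3.1 Oracle Complexity

**Theorem 3.1.** *Let $n\ge1$ and $\bar L_1\Delta\ge C\varepsilon^2$. In sufficiently large dimension, every randomized method that solves $\mathcal F$ makes, on some problem in $\mathcal F$, at least*

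$$c\Big(n+\sqrt n\,\bar L_{2/3}\frac{\Delta}{\varepsilon^2}\Big)$$

*oracle calls in expectation.*

Together with Corollary 2.2, this determines the minimax oracle complexity for every profile $L_1,\dots,L_n$, up to an absolute constant.

### 3.2 Communication Complexity

**Definition 3.2 (Protocol).** All parties share their randomness and see all messages, so the downlink is free. In each turn, the server uses the messages so far to select a worker and a message type. The worker makes oracle calls to its own function. It then sends either one bit, at cost $1$, or an arbitrary *long message*, at cost $d$. Each worker makes at most $J$ calls in total, whatever answers it receives. At the end, the server outputs $\hat x$. We denote the total cost of worker $i$ by $B_i$.

A lower bound on $B_i$ therefore applies both to the number of bits and to $d$ times the number of messages.

**Theorem 3.3.** *Choose any $0\le\tilde L_i\le L_i$ such that $\Lambda^2=\sum_i\tilde L_i^2>0$ and $\max_i\tilde L_i^2\le\Lambda^2/2$. Suppose that*

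$$N:=\frac{\Lambda\Delta}{n\varepsilon^2}\ge C,\qquad d\ge CN^2\log(nJN).$$

*Then every protocol that solves $\mathcal F$ satisfies, on some problem in $\mathcal F$,*

$$\mathbb E\sum_{i=1}^n\frac{\tilde L_i^2}{\Lambda^2}B_i\ \ge\ c\,dN.$$

Some condition on the largest constant is necessary. If all other functions are affine, worker 1 can collect them once and solve the problem alone.

**Corollary 3.4.** *Under the conditions of Theorem 3.3 on $N$ and $d$, the following hold in the worst case.*

1. *For every $k\ge2$, with $\Lambda=\sqrt kL_k$, we have $\mathbb E\sum_iB_i\ge c\,d\,k^{3/2}L_k\Delta/(n\varepsilon^2)$.*
2. *If $L_1^2\le\frac12\sum_iL_i^2$, then, with $\Lambda=\sqrt n\,\bar L_2$, we have $\max_i\mathbb EB_i\ge c\,d\bar L_2\Delta/(\sqrt n\,\varepsilon^2)$.*
3. *In the setting of part 2, suppose that each worker communicates by passing one vector per round through an independent copy of $\mathcal B_{1/(1+\omega)}$. Then the number of rounds is at least $c(1+\omega)\bar L_2\Delta/(\sqrt n\,\varepsilon^2)$.*

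Part 2 matches Theorem 2.3(2) up to initialization. Part 3 shows that the term $\omega\bar L_2/\sqrt n$ in the theorem for `MARINA` cannot be improved for general quantizations. For equal $L_i$, part 1 with $k=n$ matches Theorem 2.3(1).

For unequal constants with $L_1\le2L_2$, put $Z=\max_{k\ge2}k^{3/2}L_k$. Then $L_k^{2/3}\le Z^{2/3}/k$ for all $k\ge1$, so $\sqrt n\,\bar L_{2/3}\le(1+\ln n)^{3/2}Z/n$. Hence the total number of bits in Theorem 2.3(1) is optimal within a factor $O(\log^{3/2}n)$.

## 4 Conclusion

Private coins reduce the total cost of `MARINA` from the quadratic mean of the smoothness constants to their 2/3-power mean. This mean is exactly right for gradient evaluations. The quadratic mean remains the right constant for the bits sent by the busiest worker, unless one worker dominates. We do not know whether unrestricted local computation can save a logarithmic factor in the total number of bits when the $L_i$ are spread over many scales.

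## Appendix A. Basic Facts and Auxiliary Results

**Lemma A.1 ([6, Lemma 2]).** *If $f$ is $L_f$-smooth and $x^+=x-\gamma g$, then*

$$f(x^+)\le f(x)-\frac\gamma2\|\nabla f(x)\|^2-\Big(\frac1{2\gamma}-\frac{L_f}2\Big)\|x^+-x\|^2+\frac\gamma2\|g-\nabla f(x)\|^2.$$

**Lemma A.2 ([15, Theorem 1]).** *Let $M(X)$ be the essential supremum of the density of $X$. For independent random vectors $X_i$ in $\mathbb R^D$,*

$$M\Big(\sum_iX_i\Big)^{-2/D}\ge\frac1e\sum_iM(X_i)^{-2/D}.$$

We also use three standard estimates in $\mathbb R^D$.

- If $v$ is uniform on the unit sphere and $t>0$, then $\mathbb P(\langle v,p\rangle>t)\le\exp(-Dt^2/(2\|p\|^2))$.
- If $u\sim\mathcal N(0,I/D)$, then $\mathbb P(\|u\|>2)\le e^{-D/2}$.
- A ball of radius $r$ has volume at most $(2\pi e/D)^{D/2}r^D$.

## Appendix B. Missing Proofs for Section 2

We analyze the exact and rounded methods together, taking $\sigma_i=0$ for the exact one. Put

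$$e_i^k=g_i^k-\nabla f_i(x^k),\qquad r_k=\mathbb E\|x^{k+1}-x^k\|^2,\qquad \mathsf R=\sum_{k<K}r_k.$$

Condition on the history that determines $x^{k+1}$. The vectors $e_i^{k+1}$ are then independent, with means $(1-p_i)e_i^k$. Hence, for $i\ne j$,

$$\mathbb E\langle e_i^{k+1},e_j^{k+1}\rangle=(1-p_i)(1-p_j)\,\mathbb E\langle e_i^k,e_j^k\rangle.$$

The initial errors are independent and centered, so all these inner products vanish. Therefore $\mathbb E\|g^k-\nabla f(x^k)\|^2=n^{-2}\sum_i\mathbb E\|e_i^k\|^2$.

In the rounded method, worker $i$ sends a vector with probability at most $2p_i$. Rounding adds centered noise of variance at most $\sigma_i^2$. Thus

$$\mathbb E\|e_i^{k+1}\|^2\le(1-p_i)\big(\mathbb E\|e_i^k\|^2+\omega_iL_i^2r_k\big)+2p_i\sigma_i^2,\qquad\mathbb E\|e_i^0\|^2\le\sigma_i^2.$$

Unrolling this recursion gives

$$\sum_{k<K}\mathbb E\|e_i^k\|^2\le\frac{(1-p_i)\omega_i}{p_i}L_i^2\,\mathsf R+2K\sigma_i^2.\tag{2}$$

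Summing Lemma A.1 over $k$, we obtain

$$\frac\gamma2\sum_{k<K}\mathbb E\|\nabla f(x^k)\|^2+\frac{1-\gamma L_f-\gamma^2\hat L^2}{2\gamma}\,\mathsf R\le\Delta+\frac{\gamma K}{n^2}\sum_i\sigma_i^2.\tag{3}$$

**Proof of Theorem 2.1.** The stepsize condition makes the coefficient of $\mathsf R$ in (3) non-negative, and $\sigma_i=0$. ∎

**Proof of Corollary 2.2.** Let $S=\sum_iL_i^{2/3}$, so that $\sqrt n\,\bar L_{2/3}=S^{3/2}/n$. Let $\tau=S^{3/2}/(nL_f)$. Workers with $q_i=1$ contribute nothing to $\hat L$, so

$$\hat L^2=\frac1{n^2}\sum_i\Big(\frac1{q_i}-1\Big)^2L_i^2\le\frac{S^3}{n^2\tau^2}=L_f^2.$$

Theorem 2.1 therefore applies. In each round, worker $i$ makes at most $3q_i$ calls and sends at most $2q_i$ messages in expectation. Finally, $\sum_iq_i\le\min\{n,\tau\}$ gives $K\sum_iq_i\le n+4\tau L_f\Delta/\varepsilon^2$. ∎

**Proof of Theorem 2.3.** Here $\hat L\le W$ and $n^{-2}\sum_i\sigma_i^2=\varepsilon^2/16$. In (3), the coefficient of $\mathsf R$ is at least $1/(4\gamma)$, and the right side is at most $\frac5{16}\gamma K\varepsilon^2$. Hence $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon^2$ and $\mathsf R\le\frac54\gamma^2K\varepsilon^2$. Using $\gamma\le1/(2W)$ and (2), we get

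$$\frac{L_i^2}{q_i^2}\mathsf R\le5K\sigma_i^2,\qquad\sum_{k<K}\mathbb E\|e_i^k\|^2\le7K\sigma_i^2.\tag{4}$$

An integer $m$ has a prefix code of length $O(\log(2+|m|))$. By concavity, the rounding of a vector $v$ therefore takes $O(d\log(2+\|v\|/\sigma_i))$ bits.

Let $\delta_i^k=\nabla f_i(x^{k+1})-\nabla f_i(x^k)$. In round $k$, the vector to be rounded is $\delta_i^k-e_i^k$ or $\delta_i^k/q_i$. Each is sent with conditional probability at most $q_i$. By (4), the mean squared norm of each, averaged over $k$, is $O(\sigma_i^2)$. Jensen's inequality gives $O(dq_iK)$ bits.

In case 1, we have $\sum_iq_i=1$ and $W=\sqrt n\,\bar L_{2/3}\ge\bar L_1$. In case 2, we have $q_i\le1$ and $W=\bar L_1$. ∎

## Appendix C. Missing Proofs for Section 3

Both lower bounds use one construction. A hidden chain forces a method to pass $T$ gates in order. A scalar clock follows the progress along the chain. At each reading of the clock, the workers' functions pull a vector $y$ toward the point that opens the current gate. Because the clock is a single coordinate, different workers can read it at different resolutions.

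### C.1 A Chain with a Clock

Fix a smooth non-decreasing $\psi$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$. Define

$$\beta(t)=\psi(4t+4)\psi(-4t),\qquad \phi(t)=4+2\arctan t,$$

$$H(s)=\int_0^s(2\psi(t)-1)\,dt,\qquad\Psi(s)=\int_s^{s+1}\psi(t)\,dt.$$

The function $\beta$ is supported inside $(-1,0)$ and equals $1$ on $[-3/4,-1/4]$. Also $0<\phi<8$, $\phi'\ge1$ on $[-1,1]$, $H\ge-1$ and $0\le\Psi\le1$.

In any dimension, let

$$\rho(x)=\frac{x}{\|x\|}\int_0^{\|x\|}(1-\psi(t/4))\,dt,\qquad\rho_R(x)=R\rho(x/R).$$

The map $\rho_R$ is smooth and is the identity on the ball of radius $R$. It satisfies $\|\rho_R(x)\|\le\min\{\|x\|,3R\}$, $\|\mathrm D\rho_R\|\le1$ and $\|\mathrm D^2\rho_R\|\le C/R$.

Set $\kappa=1/100$. The construction takes two kinds of smooth input:

- *gates* $\Gamma_1,\dots,\Gamma_T:\mathbb R^D\to[0,1]$;
- *hints* $h_i(s,\zeta,y)$, where $s\in\mathbb R$, $\zeta\in[0,1]^T$ and $y\in\mathbb R^D$.

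Write $h=\sum_ih_i$ and $\zeta_0=1$. We require the following, with an absolute constant $A$.

- **(G1)** $\|\nabla\Gamma_j\|\le A$ and $\|\nabla^2\Gamma_j\|\le A$.
- **(G2)** $h(s,\zeta,0)=0$, $\|\nabla_yh\|\le2$, and $|\partial_sh|+\|\nabla_\zeta h\|\le A\|y\|$.
- **(G3)** If $j-\frac34<s<j-\frac14$, $\zeta_{j-1}=1$ and $\|y-\nabla_yh\|\le\kappa$, then $\Gamma_j(y)=1$.

Put $\eta=\kappa/(1+8A)$ and $\lambda=1+3A+\|\beta'\|_\infty$. Fix a smooth non-decreasing $V$ that vanishes on $(-\infty,\eta/4]$, is constant on $[2,\infty)$, and satisfies $V'\ge2+3A\|\psi'\|_\infty$ on $[\eta/2,1]$.

Let $\xi\in\mathbb R^{TD_0}$ consist of $T$ blocks of size $D_0$. Let $v_j$ be independent uniform unit vectors, with $v_j$ in block $j$. Put $z_0=1$ and $z_j=\langle v_j,\rho_R(\xi)\rangle$, where $R=C_1\sqrt T$ for a large absolute constant $C_1$. Define

$$G=\sum_{j=1}^T\Big\{V(z_j)+\big[2\lambda\Psi(s-j)+\phi(z_{j-1})\big]\psi(z_j)+\eta\,\beta(s-j)\,\psi(z_{j-1})\,\Gamma_j(y)\,\phi(z_j)\Big\},$$

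$$\Pi(s,\xi,y)=\tfrac12\|\xi\|^2+\tfrac12\|y\|^2+\lambda H(s)-G.$$

Given shares $b_i\ge0$ with $\sum_ib_i=1$, set

$$F_i=b_i\Pi-h_i(s,\zeta,y)\quad\text{with }\zeta_j=\psi(z_j),\qquad F=\sum_iF_i=\Pi-h.$$

**Lemma C.1.** *The function $\Pi$ is $C$-smooth, and $F(0)-\inf F\le CT$. Every point with $\|\nabla F\|\le\eta/4$ has $z_T>1$.*

*Proof.* As a function of $(s,z,y)$, $G$ has a bounded Hessian. Indeed, its $z$-block is tridiagonal with bounded entries, and at each point only a bounded number of summands have a non-zero derivative in $s$ or $y$. Moreover, $0\le\partial_{z_j}G\le C$, so $\|\nabla_zG\|\le C\sqrt T$. Since $\|\mathrm D^2\rho_R\|\le C/R$, the chain rule shows that $\Pi$ is $C$-smooth.

For the gap, $F(0)\le0$ and $F\ge\frac12\|y\|^2-2\|y\|-\lambda-CT$.

Now suppose that $\|\nabla F\|\le\eta/4$ and $z_T\le1$.

*Step 1: the variable $y$.* The derivative in $y$ gives $\|y-\nabla_yh\|\le\eta/4+8\eta A\le\kappa$. Hence $\|y\|\le3$.

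*Step 2: the chain.* The derivative in $\xi$ gives $\|\xi\|\le C\sqrt T$, with $C$ independent of $R$. For large $C_1$, the map $\rho_R$ is therefore the identity near $\xi$, and

$$\big|z_j-\partial_{z_j}G-\psi'(z_j)\,\partial_{\zeta_j}h\big|\le\eta/4.\tag{5}$$

Every term of $\partial_{z_j}G$ is non-negative. If $z_j\in[\eta/2,1]$, then (5) and the choice of $V$ give $z_j\ge2-\eta/4$, a contradiction. Outside this interval, $\psi'(z_j)=0$. So each $z_j$ is either *low*, meaning $z_j\in[-\eta/4,\eta/2)$, or *high*, meaning $z_j>1$.

If $z_j$ were low and $z_{j+1}$ high, the term $\phi(z_j)\psi(z_{j+1})$ would give $z_j\ge1-\eta/4$ in (5), which is impossible. Since $z_T$ is low, there is a $j\le T$ such that $\zeta_m=1$ for $m<j$ and $z_m$ is low for $m\ge j$.

*Step 3: the clock.* By telescoping,

$$\lambda H'(s)-2\lambda\sum_{m=1}^{j-1}\Psi'(s-m)=\lambda\big(2\psi(s-j+1)-1\big).$$

The other terms of $\partial_sF$ total at most $\|\beta'\|_\infty+3A=\lambda-1$ in absolute value. Hence $0<\psi(s-j+1)<1$, which implies $j-\frac34<s<j-\frac14$.

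*Step 4: the gate.* By (G3), $\Gamma_j(y)=1$. Thus $\partial_{z_j}G\ge\eta$, and (5) gives $z_j\ge3\eta/4$. This contradicts the fact that $z_j$ is low. ∎

We say that a point *touches* $j$ if $z_j>\eta/4$. It *opens* gate $j$ if it touches $j-1$ and $\Gamma_j(y)>0$. For a sequence of queries, let $t_j$ be the index of the first query touching $j$. Let $o_j$ be the index of the first query opening gate $j$.

**Lemma C.2.** *Fix the gates and hints. Consider a deterministic procedure that adaptively queries the $F_i$ at no more than $J'$ points, with the output counted as the last query. Let $D_0\ge CT\log(100J'T)$. With probability at least $0.99$ over $v_1,\dots,v_T$, if the output satisfies $\|\nabla F\|\le\eta/4$, then*

$$t_{j-1}\le o_j<t_j\qquad\text{for all }j=1,\dots,T.$$

*Proof.* Fix $j$, and consider the run in which $z_j$ is replaced by $0$ in all formulas. Its queries are independent of $v_j$.

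A smooth non-negative function has zero gradient wherever it vanishes. Hence the true and modified answers agree at any point that touches neither $j$ nor $j+1$ and does not open gate $j$. The two runs therefore make the same queries up to and including the first point that does one of these three things.

By the spherical estimate, the probability that some query of the modified run touches $j$ is at most $J'\exp(-D_0\eta^2/(288R^2))\le1/(100T)$. So, with probability at least $0.99$, the following holds for all $j$: any query touching $j$ is strictly preceded by one that touches $j+1$ or opens gate $j$.

By Lemma C.1, the output touches $T$. Given $j$, take the first query that touches some index $m\ge j$. No earlier query touches $m+1$, so an earlier one opens gate $m$ and hence touches $m-1$. This forces $m=j$, and so $o_j<t_j$. The inequality $t_{j-1}\le o_j$ holds by definition. ∎

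**Scaling.** Suppose that each $F_i$ is $(C_0L_i/\Lambda)$-smooth for some $\Lambda>0$ and an absolute constant $C_0$. Set

$$f_i(x)=\frac{\Lambda r^2}{C_0}F_i(x/r),\qquad r=\frac{16C_0n\varepsilon}{\eta\Lambda},\qquad T=\Big\lfloor\frac{c_0\Lambda\Delta}{n\varepsilon^2}\Big\rfloor.\tag{6}$$

Then $f_i$ is $L_i$-smooth. For a small absolute constant $c_0$, Lemma C.1 gives Assumption 1.1. The hypotheses of both theorems ensure $T\ge1$.

Moreover, $\nabla f(x)=(16\varepsilon/\eta)\nabla F(x/r)$. By Markov's inequality, a method that solves $\mathcal F$ achieves $\|\nabla F\|\le\eta/4$ with probability at least $15/16$. Below we work with the $F_i$, and we apply the lemmas conditionally on the method's randomness.

### C.2 Proof of Theorem 3.1

Let $\Lambda=\sum_iL_i$, and define

$$b_i=\frac{L_i}\Lambda,\qquad\nu=\sum_ib_i^{2/3}\ge1,\qquad a_i=\frac{b_i^{1/3}}{\sqrt\nu},\qquad\ell_i=\lceil a_i/b_i\rceil.$$

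Then $\sum_ia_i^2=1$ and $\nu^{3/2}=\sqrt n\,\bar L_{2/3}/\bar L_1$.

**The instance.** Worker $i$ receives *keys* $u_{i,t}$ for $1\le t\le\lceil T/\ell_i\rceil$. The keys are independent uniform unit vectors in disjoint blocks of $\mathbb R^D$, each block of size $D_1$.

Let $\beta_0(t)=\psi(2t+3)\psi(1-2t)$. This function equals $1$ on $[-1,0]$, and its support has length less than $2$. Define

$$h_i=a_i\ell_i\sum_t\beta_0(s/\ell_i-t)\,\rho_4\big(\langle u_{i,t},y\rangle/\ell_i\big),$$

$$\Gamma_j(y)=\psi\Big(\sum_ia_i^2\,\psi\big(\langle u_{i,\lceil j/\ell_i\rceil},\rho_4(y)\rangle/a_i\big)\Big).$$

Thus worker $i$ changes its key once every $\ell_i$ gates.

At each $s$, at most two summands of $h_i$ are active. So $h_i$ is $(Ca_i/\ell_i)$-smooth, and hence $F_i$ is $Cb_i$-smooth, as (6) requires.

The keys are orthonormal. As a function of $\rho_4(y)$, the inner sum in $\Gamma_j$ therefore has gradient norm at most $\|\psi'\|_\infty$ and Hessian norm at most $\|\psi''\|_\infty$. This gives (G1). Orthonormality and the Cauchy–Schwarz inequality also give $\|\nabla_yh\|\le\sqrt2$ and $|\partial_sh|\le\sqrt2\|\beta_0'\|_\infty\|y\|$, which is (G2).

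Under the hypotheses of (G3), we have $\|y\|\le3$ and $\langle u_{i,\lceil j/\ell_i\rceil},\nabla_yh\rangle=a_i$. Hence

$$\sum_i\big(\langle u_{i,\lceil j/\ell_i\rceil},y\rangle-a_i\big)^2\le\kappa^2.$$

The workers whose inner product is below $3a_i/4$ therefore have total weight $\sum a_i^2\le16\kappa^2<1/4$. So $\Gamma_j(y)=1$, and (G3) holds.

**Keys cannot be guessed.** Stop the method after $\lceil T\nu^{3/2}\rceil$ calls. If it has not finished by then, it has already made as many calls as we need.

A call *exposes* $u_{i,t}$ if it is made to $F_i$ and $s/\ell_i-t\in\operatorname{supp}\beta_0$. A point *uses* $u_{i,t}$ if $\langle u_{i,t},\rho_4(y)\rangle>a_i/4$.

If a call neither exposes nor uses a key, its answer is unchanged when all summands containing that key are deleted. The run with these summands deleted is independent of the key, and $\|\rho_4(y)\|\le12$. We can therefore argue as in Lemma C.2. For sufficiently large $D_1$, with probability at least $0.99$, every key that is used has been exposed earlier.

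**Counting.** With probability at least $0.9$, either the method is stopped, or it opens all gates using only exposed keys. In the second case, opening gate $j$ uses keys $u_{i,\lceil j/\ell_i\rceil}$ of total weight $\sum a_i^2>1/4$. Each key of worker $i$ occurs in at most $\ell_i$ gates.

If $a_i\ge b_i$, then $a_i^2\ell_i\le2a_i^3/b_i=2\nu^{-3/2}$.

If $a_i<b_i$, then $\ell_i=1$ and $b_i^{-1/3}<\nu^{1/4}$, so $a_i^2<b_i\nu^{-3/4}$. These workers have total weight at most $\nu^{-3/4}$.

We distinguish two cases.

- If $\nu\ge16$, workers with $a_i\ge b_i$ supply weight at least $1/8$ at each gate. So at least $T\nu^{3/2}/16$ keys are exposed.
- If $\nu<16$, every key has $a_i^2\ell_i\le2$. So at least $T/8\ge T\nu^{3/2}/512$ keys are exposed.

One call exposes at most two keys. The expected number of calls, averaged over the instance, is therefore at least $cT\nu^{3/2}$. By (6), this is at least $c'\sqrt n\,\bar L_{2/3}\Delta/\varepsilon^2$.

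**The term $n$.** Take $f_i(x)=\frac{L_i}2\|x\|^2-3n\varepsilon\chi\,\mathbf 1_{\{i=I\}}x_1$, where the index $I$ and the sign $\chi$ are uniform and independent. The gap is $9\varepsilon^2/(2\bar L_1)\le\Delta$.

Suppose a method makes at most $n/8$ calls in expectation. It stops within $n/2$ calls with probability at least $3/4$. It queries $I$ during those calls with probability at most $1/2$. So, with probability at least $1/4$, it stops without querying $I$. On this event, its output is independent of $\chi$. Hence $\mathbb E\|\nabla f(\hat x)\|^2\ge9\varepsilon^2/4$, a contradiction.

Taking the larger of the two bounds proves the theorem. ∎

### C.3 Proof of Theorem 3.3

Let $a_i=\tilde L_i/\Lambda$ and $b_i=a_i^2$. We call $a_i^2$ the *weight* of worker $i$. The weights sum to $1$, and each is at most $1/2$.

Take $T$ from (6) and $D_0$ from Lemma C.2 with $J'=nJ+1$. The assumption on $d$ gives $D:=d-1-TD_0\ge d/2$.

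**The instance.** Let $u_{i,j}\sim\mathcal N(0,I_D/D)$ be independent, and put $w_j=\sum_ia_iu_{i,j}$. Define

$$h_i=a_i\sum_{j=1}^T\beta(s-j)\,\zeta_{j-1}\,\langle u_{i,j},\rho_4(y)\rangle,\qquad\Gamma_j(y)=1-\psi\Big(\frac{\|y-w_j\|^2}{4\kappa^2}\Big).$$

Let $\mathcal E$ be the event that all $u_{i,j}$ and $w_j$ have norm at most $2$. Then $\mathbb P(\mathcal E^c)\le(n+1)Te^{-D/2}$.

At each $s$, at most one summand of $h_i$ is active. On $\mathcal E$, conditions (G1) and (G2) therefore hold, and $F_i$ is $Ca_i$-smooth. Under the hypotheses of (G3), we have $\nabla_yh=w_j$, so (G3) holds as well. Hence (6) defines a problem in $\mathcal F$.

We call the period between queries $t_{j-1}$ and $o_j$ *stage $j$*.

**Claim.** *Except with probability $n2^{1-D/2}+nJ2^{-D}$, if gate $j$ is opened by a worker's query, then workers of total weight at least $1/4$ each incur cost at least $D/2$ during stage $j$.*

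*Proof.* Condition on all randomness except $U_i=u_{i,j}$, $i=1,\dots,n$. Run the protocol with $\Gamma_j$ replaced by $0$. This run agrees with the true one up to and including the query point $o_j$.

In the modified run, the answers to worker $i$ depend on $U=(U_1,\dots,U_n)$ only through $U_i$, and only at points that touch $j-1$. So everything before the answer to query $t_{j-1}$ is fixed. From then on, we have a deterministic protocol with independent inputs $U_i$.

Let the *record* $\mathcal H$ list the bits sent since $t_{j-1}$. When worker $i$ sends a long message, we record $U_i$, which determines that message. Call a worker *light* if its cost since $t_{j-1}$ is less than $D/2$. A light worker has sent only bits.

For a light worker $i$, let $A_i(\mathcal H)$ be the set of values of $U_i$ for which it would have sent the bits attributed to it in $\mathcal H$. Consistency with $\mathcal H$ is a separate condition on each input. Hence, given $\mathcal H$ and the other inputs, the light workers' inputs are independent Gaussians conditioned on the sets $A_i(\mathcal H)$.

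Let $\mu$ be the law of $U_i$. Fix all inputs except $U_i$. While worker $i$ is light, $A_i(\mathcal H)$ is determined by its own bit string, for which there are at most $2^{1+D/2}$ possibilities. Also $U_i\in A_i(\mathcal H)$. A union bound shows that, except with probability $n2^{1-D/2}$,

$$\mu(A_i(\mathcal H))\ge2^{-D}\quad\text{for every light worker at every time.}\tag{7}$$

Next, fix a worker $i^*$ and its $m$-th call, and condition on $U_{i^*}$. The moment of this call and its query point are then determined by the record. Let $\mathcal H$ be the record at that moment, and let $I$ be the set of light workers other than $i^*$. Suppose that $I$ has weight at least $1/4$ and that its members satisfy (7).

Condition also on the inputs outside $I$. Each $U_i$ with $i\in I$ has conditional density at most $2^D(D/2\pi)^{D/2}$. By Lemma A.2, $w_j$ has conditional density at most $(16e)^{D/2}(D/2\pi)^{D/2}$. Therefore the queried $y$ satisfies

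$$\mathbb P\big(\|y-w_j\|\le2\kappa\ \big|\ \mathcal H,(U_i)_{i\notin I}\big)\le(8e\kappa)^D\le2^{-D}.$$

Take a union bound over the $nJ$ pairs $(i^*,m)$. Opening gate $j$ requires $\|y-w_j\|\le2\kappa$. So, outside the exceptional events, $I$ has weight less than $1/4$ at the opening query. Since $i^*$ has weight at most $1/2$, the workers that are not light have weight at least $1/4$. ∎

The assumption on $d$ makes $\mathbb P(\mathcal E^c)$ and the sum of the $T$ exceptional probabilities each at most $0.01$. Hence, with probability at least $1/2$, the following all hold: the event $\mathcal E$, the bound $\|\nabla F\|\le\eta/4$ at the output, the conclusion of Lemma C.2, and the Claim for every $j$.

On this event, $o_j<t_j$ for all $j$. So every gate is opened by a worker's query, and the $T$ stages are disjoint. Each stage contributes at least $D/8$ to $\sum_ia_i^2B_i$. Consequently,

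$$\mathbb E\Big[\sum_ia_i^2B_i\ \Big|\ \mathcal E\Big]\ge\frac{TD}{16}\ge c\,dN.$$

Some instance in $\mathcal E$ attains this bound. ∎

### C.4 Proof of Corollary 3.4

For part 1, take $\tilde L_i=L_k$ for $i\le k$ and $\tilde L_i=0$ otherwise. The non-zero weights equal $1/k$.

For part 2, take $\tilde L_i=L_i$ and bound the weighted average by the maximum.

For part 3, treat the compressors' coins as shared randomness. A worker sends a long message when its coin succeeds and stays silent otherwise. In $K$ rounds, this gives $\mathbb EB_i\le dK/(1+\omega)$, and part 2 applies. ∎
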